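\documentclass{amsart}

\usepackage{stmaryrd}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\reduces}{\to^*}
\newcommand{\infred}{\to^\infty}
\newcommand{\hd}{\to_h}
\newcommand{\hds}{\to_h^*}
\newcommand{\std}{\rightsquigarrow}
\newcommand{\lift}[1]{\mathrel{\widehat{#1}}}
\newcommand{\cov}{\mathrel{\triangleright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\val}[3]{\llbracket#1\rrbracket_{#2}^{#3}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\case}{\mathrm{case}}
\newcommand{\cons}{\mathtt{cons}}
\newcommand{\node}{\mathtt{node}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Strm}{\mathrm{Strm}}
\newcommand{\Tree}{\mathrm{Tree}}
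\newcommand{\ArgTypes}{\mathrm{ArgTypes}}

\title[A short proof of the approximation theorem]
{A short proof of the approximation theorem\\ for coinductive types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Czajka's approximation
  theorem for strictly positive nested higher-order (co)inductive
  types: a term which has an infinitary reduct in every finite
  approximation of a coinductive type has an infinitary reduct in the
  type itself.

  The reduct is obtained by evaluating the term lazily under
  constructors, and it depends neither on the type nor on the given
  approximations. One induction on types shows that the terms obtained
  in this way form a post-fixpoint of the operator defining the
  coinductive type. The proof does not use infinitary confluence,
  meaningless terms, or any bound on closure ordinals.
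\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A program of a coinductive type is expected to unfold to a possibly
infinite piece of data. A program computing a stream of numbers, for
example, should converge to an infinite term
$\cons\,n_0\,(\cons\,n_1\,(\ldots))$. In~\cite{Czajka2020a} Czajka
turns this expectation into a semantics for sized, strictly positive,
nested higher-order (co)inductive types. A type denotes a set of
finite and infinite lambda terms, and convergence is expressed by the
infinitary reduction relation~$\infred$. A coinductive type~$\nu$
denotes the greatest fixpoint~$\val{\nu}{v}{\infty}$ of a monotone
operator~$\Phi$. Applying~$\Phi$ $n$~times to the set of all terms
gives the approximation~$\val{\nu}{v}{n}$. Here~$v$ assigns values to
size variables.

The main result of~\cite{Czajka2020a} is the approximation theorem
(Theorem~5.22 there). It says that if for every $n \in \Nbb$ there
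is~$t_n$ with $t \infred t_n \in \val{\nu}{v}{n}$, then there
is~$t_\infty$ with $t \infred t_\infty \in \val{\nu}{v}{\infty}$. This
is what justifies sized corecursion in the semantics. Two things make
it difficult. The reductions to the terms~$t_n$ are unrelated to each
other, and~$\infred$ is not confluent. Moreover, the definition
of~$\Phi$ may involve function spaces and alternating least and
greatest fixpoints.

The original proof first arranges the terms~$t_n$ into a reduction
chain, using confluence modulo meaningless terms for infinitary
Combinatory Reduction Systems~\cite{KetemaSimonsen2009}. It then
extracts a limit from the chain by a type-directed corecursion. To
show that the limit belongs to every~$\val{\nu}{v}{n}$, it develops a
theory of stable, hereditary, semi-complete and complete families of
valuations. A further induction on types gives
$\val{\nu}{v}{\omega} = \val{\nu}{v}{\infty}$.

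In this paper we prove the same theorem without any of these four
steps. We define~$t_\infty$ from~$t$ alone. If weak head reduction
takes~$t$ to $c\,t_1 \ldots t_m$ with~$c$ a constructor, then we put
$N(t) = c\,N(t_1) \ldots N(t_m)$, and otherwise we put $N(t) = t$. Let
us say that a sequence of sets~$(X_n)_n$ \emph{forces} a set~$Y$ if
$N(t) \in Y$ whenever~$t$ has a reduct in each~$X_n$. Our main lemma
states that the type formers preserve forcing. Now let~$Y$ be the
least set forced by~$(\val{\nu}{v}{n})_n$. Applying~$\Phi$ to this
sequence only drops its first member, so the sequence also
forces~$\Phi(Y)$. Hence $Y \subseteq \Phi(Y)$, and therefore
$Y \subseteq \val{\nu}{v}{\infty}$.

From rewriting theory we need only a standardization lemma, which we
prove in full. We take the definitions from~\cite{Czajka2020a}, but
none of the results. The only facts used without proof are the
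principle of guarded corecursion, elementary properties of
substitution, and the Knaster--Tarski theorem together with the
description of extremal fixpoints by transfinite iteration.

\subsection{Related work}

We know of no proof of the approximation theorem other than the one
in~\cite{Czajka2020a}. We keep one idea from it. When a term is
considered in an inductive type under infinitely many valuations, its
rank under the first valuation is a sufficient induction measure;
compare~\cite[Lemma~A.2]{Czajka2020a}.

The coinductive definition of infinitary reduction is due to Endrullis
and Polonsky~\cite{EndrullisPolonsky2011}, and our relational notation
is close to that of~\cite{EndrullisEtAl2018}.
Lemma~\ref{lem_standard} adapts the coinductive standardization
argument of~\cite{EndrullisPolonsky2011} to constructors and case
expressions. For finite terms this style of argument goes back to
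Plotkin~\cite{Plotkin1975}. We claim no novelty for that lemma.

The map~$N$ is a variant of the B{\"o}hm tree
construction~\cite{Barendregt1984} which descends only through
constructors and leaves all other subterms untouched. Evaluation under
constructors is a familiar way to compute infinite data; see
e.g.~\cite{BergerTsuiki2021}. A canonical standard reduction is used
in~\cite{Czajka2020b} to prove confluence of infinitary lambda
calculus modulo meaningless terms.

Continuity properties of strictly positive types are well studied in
models built from strongly normalizing terms. Abel and
Altenkirch~\cite{AbelAltenkirch2000} show that such types give rise to
set-based operators. Abel~\cite{Abel2003,Abel2008} investigates when
limits can be moved through the type formers, including the inductive
and coinductive ones. Lemma~\ref{lem_main} is a statement of this
kind, in the form of a logical relation. Our contribution is the
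choice of the relation, which lets a single induction both pass to the
intersection and show that the limit term has the right type.

\section{Infinitary rewriting}\label{sec_rewriting}

In this section we recall the calculus of~\cite{Czajka2020a}, prove
standardization for it, and introduce the map~$N$.

Fix countable sets of \emph{variables}~$x$ and of
\emph{constructors}~$c$. The set~$\Tb^\infty$ of \emph{terms} consists
of the finite and infinite trees generated by the grammar
\[
  t ::= x \mid c \mid \lambda x . t \mid t\,t \mid
  \case(t; \{c_k \vec{x}_k \To t_k \mid k = 1,\ldots,n\}).
\]
We identify $\alpha$-equivalent terms and follow the usual convention
that bound variables are fresh. A \emph{constructor term} is a term
$c\,t_1 \ldots t_m$ with $m \ge 0$. The contraction rules are
\[
  (\lambda x . r)\,p \to_\beta r[p/x],
  \qquad
  \case(c_k\,\vec{p}; \{c_l \vec{x}_l \To r_l\}_l)
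  \to_\iota r_k[\vec{p}/\vec{x}_k].
\]
The second rule applies provided that~$\vec{p}$ is as long
as~$\vec{x}_k$, no constructor is repeated among the~$c_l$, and no
variable is repeated within any~$\vec{x}_l$. We write $t \to t'$ for
the contraction of one redex, at any finite depth, and~$\reduces$ for
the reflexive-transitive closure of~$\to$.

For relations $R,S$ on terms, $R;S$ denotes ``first~$R$, then~$S$''.
The \emph{lifting}~$\widehat{R}$ relates terms which have the same
root and $R$-related immediate subterms. Explicitly,
$x \lift{R} x$ and $c \lift{R} c$, and if $t \mathrel{R} t'$ and
$t_k \mathrel{R} t_k'$ for all~$k$ then
\begin{gather*}
  \lambda x . t \lift{R} \lambda x . t', \qquad
  t\,t_1 \lift{R} t'\,t_1', \\
  \case(t; \{c_k \vec{x}_k \To t_k\}_k) \lift{R}
  \case(t'; \{c_k \vec{x}_k \To t_k'\}_k).
\end{gather*}

\begin{defi}\label{def_reductions}
  \emph{Infinitary reduction}~$\infred$ is the greatest relation~$R$
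  satisfying $R \subseteq {\reduces};\widehat{R}$.

  \emph{Weak head reduction}~$\hd$ is the least relation which
  contains the contractions at the root and is such that $t \hd t'$
  implies $t\,r \hd t'\,r$ and $\case(t;b) \hd \case(t';b)$, for every
  term~$r$ and every list of branches~$b$.

  \emph{Standard reduction}~$\std$ is the greatest relation~$R$
  satisfying $R \subseteq {\hds};\widehat{R}$.
\end{defi}

The first of these is~\cite[Definition~2.1]{Czajka2020a} in relational
notation. As greatest post-fixpoints, the relations~$\infred$
and~$\std$ satisfy their defining inclusions with equality. So each of
them contains its own lifting, and $t \hds t' \std u$ implies
$t \std u$. Both are reflexive, because the identity relation is its
own lifting. Since ${\hds} \subseteq {\reduces}$, we also have
${\std} \subseteq {\infred}$.

Weak head steps are preserved by substitution. Abstractions and
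constructor terms admit no weak head step, so the only weak head step
from a redex is the one at its root. It follows that~$\hd$ is
deterministic. In particular, \emph{for each~$t$ there is at most one
constructor term~$u$ with $t \hds u$}.

\begin{lem}\label{lem_standard}
  Standard reduction has the following properties.
  \begin{enumerate}
  \item If $t \std c\,u_1 \ldots u_m$ then
    $t \hds c\,t_1 \ldots t_m$ for some $t_k \std u_k$.
  \item If $r \std r'$ and $p_k \std p_k'$ for all~$k$, then
    $r[\vec{p}/\vec{x}] \std r'[\vec{p}\,'/\vec{x}]$.
  \item If $t \std u \to u'$ then $t \std u'$.
  \item If $t \std u \infred u'$ then $t \std u'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Induction on~$m$. For $m = 0$ this is the definition. For
  $m > 0$ we have $t \hds q\,t_m$ with $q \std c\,u_1 \ldots u_{m-1}$
  and $t_m \std u_m$, and we apply the inductive hypothesis to~$q$.

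  (2) Write $\theta = [\vec{p}/\vec{x}]$ and
  $\theta' = [\vec{p}\,'/\vec{x}]$, and let
  \[
    R = {\std} \cup \{(r\theta, r'\theta') \mid r \std r'\}.
  \]
  We check that $R \subseteq {\hds};\widehat{R}$. For pairs in~$\std$
  this holds by definition. If $r \std r'$ then
  $r \hds r_0 \lift{\std} r'$ for some~$r_0$, and
  $r\theta \hds r_0\theta$. If $r_0 = r' = x_k$ then
  $(r_0\theta, r'\theta') = (p_k,p_k')$ is in~$\std$, and thus in
  ${\hds};\widehat{R}$. In every other case the substitutions leave
  the root unchanged, and $r_0\theta \lift{R} r'\theta'$.

  (3) Induction on the depth of the contracted redex. We have
  $t \hds t_0 \lift{\std} u$ for some~$t_0$. If the redex lies in an
  immediate subterm of~$u$, then the inductive hypothesis for this
  subterm gives $t_0 \lift{\std} u'$, so $t \std u'$. Otherwise there
  are two cases.
  \begin{itemize}
  \item $u = (\lambda x . r')\,p'$ and $u' = r'[p'/x]$. Then
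    $t_0 = q\,p$ with $q \std \lambda x . r'$ and $p \std p'$. Hence
    $q \hds \lambda x . r$ with $r \std r'$. By~(2),
    \[
      t \hds (\lambda x . r)\,p \hd r[p/x] \std u'.
    \]
  \item $u = \case(c_k\,\vec{p}\,'; \{c_l \vec{x}_l \To r_l'\}_l)$ and
    $u' = r_k'[\vec{p}\,'/\vec{x}_k]$. Then
    $t_0 = \case(q; \{c_l \vec{x}_l \To r_l\}_l)$ with
    $q \std c_k\,\vec{p}\,'$ and $r_l \std r_l'$. By~(1) we have
    $q \hds c_k\,\vec{p}$ with $\vec{p} \std \vec{p}\,'$
    componentwise. The side conditions of the $\iota$-rule concern only
    the patterns and the number of arguments, which are as in~$u$. So
    by~(2),
    \[
      t \hds \case(c_k\,\vec{p}; \{c_l \vec{x}_l \To r_l\}_l)
      \hd r_k[\vec{p}/\vec{x}_k] \std u'.
    \]
  \end{itemize}

  (4) Let $R = {\std};{\infred}$ and assume $t \std u \infred u'$.
  Then $u \reduces u_0 \lift{\infred} u'$ for some~$u_0$. Finitely
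  many uses of~(3) give $t \std u_0$, so $t \hds t_0 \lift{\std} u_0$
  for some~$t_0$. Composing on the immediate subterms we obtain
  $t_0 \lift{R} u'$. Thus $R \subseteq {\hds};\widehat{R}$, which
  implies $R \subseteq {\std}$.
\end{proof}

\begin{cor}\label{cor_standard}
  The relation~$\infred$ is transitive. If
  $t \infred c\,u_1 \ldots u_m$ then $t \hds c\,t_1 \ldots t_m$ for
  some $t_k \infred u_k$.
\end{cor}

\begin{proof}
  Point~(4) of Lemma~\ref{lem_standard} with $t = u$ shows
  that~$\infred$ and~$\std$ coincide. The two claims are then
  points~(4) and~(1).
\end{proof}

\begin{defi}\label{def_unfolding}
  The \emph{constructor unfolding} $N : \Tb^\infty \to \Tb^\infty$ is
  given by
  \[
    N(t) =
    \begin{cases}
      c\,N(t_1) \ldots N(t_m) & \text{if } t \hds c\,t_1 \ldots t_m, \\
      t & \text{if there is no such reduction.}
    \end{cases}
  \]
\end{defi}

The constructor term in the first clause is unique, and each recursive
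call occurs below an application node. So this is a definition by
guarded corecursion. No arities are imposed: $m$ may be any natural
number.

\begin{exa}\label{ex_unfolding}
  Let~$\Ys$ be Turing's fixpoint combinator, for which
  $\Ys\,g \hds g\,(\Ys\,g)$. Let $0$, $\cons$ and~$\node$ be
  constructors. For $t = \Ys\,(\lambda f . \cons\,0\,f)$ the
  unfolding~$N(t)$ is the infinite term
  $\cons\,0\,(\cons\,0\,(\ldots))$. For
  $u = \Ys\,(\lambda f . \node\,0\,(\lambda x . f))$ the unfolding
  stops at the abstraction: $N(u) = \node\,0\,(\lambda x . u)$.
\end{exa}

\begin{lem}\label{lem_unfolding}
  For all terms $t,r$:
  \begin{enumerate}
  \item $t \infred N(t)$,
  \item $N(t)\,r \infred N(t\,r)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Let~$R$ consist of all pairs $(t,t)$ and $(t,N(t))$. We check
  that $R \subseteq {\reduces};\widehat{R}$. We always have
  $t \lift{R} t$, which also covers the second clause of
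  Definition~\ref{def_unfolding}. If $t \hds c$ then $N(t) = c$ and
  $c \lift{R} c$. In the remaining case $t \hds q\,t_m$ with
  $q = c\,t_1 \ldots t_{m-1}$, and
  $q\,t_m \lift{R} N(q)\,N(t_m) = N(t)$.

  (2) If $t \hds c\,t_1 \ldots t_m$ then
  $t\,r \hds c\,t_1 \ldots t_m\,r$, so by~(1) we have
  $N(t)\,r \infred N(t)\,N(r) = N(t\,r)$. Otherwise
  $N(t)\,r = t\,r \infred N(t\,r)$, again by~(1).
\end{proof}

\section{Types}\label{sec_types}

In this section we recall the types of~\cite[Section~3]{Czajka2020a}
and the order used for induction on them.

\begin{defi}\label{def_types}
  \emph{Size expressions} and \emph{types} are the finite expressions
  \[
    \begin{array}{rcl}
      s &::=& \infty \mid 0 \mid i \mid s+1 \mid \min(s,s)
              \mid \max(s,s), \\
      \tau &::=& A \mid d^s(\tau_1,\ldots,\tau_l) \mid \tau \to \tau
                 \mid \forall i . \tau,
    \end{array}
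  \]
  where~$i$ ranges over size variables, $A$ over type variables,
  and~$d$ over names of definitions. A type without type variables is
  \emph{closed}; it may have free size variables. The \emph{strictly
  positive} types form the least class which contains the closed types
  and the type variables, and which contains $\forall i . \tau$,
  $d^\infty(\tau_1,\ldots,\tau_l)$ and $\alpha \to \tau$ whenever it
  contains $\tau,\tau_1,\ldots,\tau_l$ and~$\alpha$ is closed.
\end{defi}

\begin{defi}\label{def_definitions}
  Every name~$d$ is declared either \emph{inductive} or
  \emph{coinductive}. It comes with a \emph{recursive type
  variable}~$A$, \emph{parameter type variables} $B_1,\ldots,B_l$, and
  a finite nonempty set of constructors. Each constructor~$c$ of~$d$
  has a list $\ArgTypes(c) = (\sigma_1,\ldots,\sigma_m)$ of
  \emph{argument types}. These are strictly positive, have no free
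  size variables, and have no type variables other than
  $A,B_1,\ldots,B_l$. No constructor belongs to two definitions. The
  names carry a well-founded order~$\prec$, and the argument types of
  the constructors of~$d$ may mention only names $d' \prec d$.
\end{defi}

We call $\rho = d(\alpha_1,\ldots,\alpha_l)$ an \emph{inductive} or a
\emph{coinductive type}, according to the declaration of~$d$, and
write~$\rho^s$ for $d^s(\alpha_1,\ldots,\alpha_l)$. The letter~$\nu$
is reserved for coinductive types.

It is convenient to treat closed and strictly positive types together.
A type is \emph{admissible} if the domain of every arrow in it is
closed. Strictly positive types, and closed types in particular, are
admissible. So is every type which occurs inside an admissible one.

For \emph{induction on types} we first compare the multisets of names
occurring in two types, by the multiset extension of~$\prec$, and if
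these are equal we compare the sizes of the types. This order is
well-founded. The types properly occurring inside~$\tau$ are smaller
than~$\tau$. If $\tau = d^s(\vec{\alpha})$ then the argument types of
the constructors of~$d$ are smaller than~$\tau$ as well.

\section{Rewriting semantics}\label{sec_semantics}

In this section we recall the interpretation of types
from~\cite[Definition~4.1]{Czajka2020a} and verify that it is
monotone. For $X \subseteq \Tb^\infty$ let
\[
  \up X = \{ t \in \Tb^\infty \mid t \infred u
  \text{ for some } u \in X \}.
\]
The operator~$\up$ is monotone. Since~$\infred$ is reflexive and
transitive, $X \subseteq \up X = \up\up X$.

Fix an ordinal~$\infty$ so large that, for every monotone operator on
the subsets of~$\Tb^\infty$, the iterations from~$\emptyset$ and
from~$\Tb^\infty$ have reached the least and the greatest fixpoint,
respectively, at stage~$\infty$. The letter~$\varkappa$ ranges over
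ordinals $\le \infty$. A \emph{size variable valuation}~$v$ maps size
variables to such ordinals. It is extended to size expressions by
evaluating them, with the successor truncated at~$\infty$. A
\emph{type variable valuation}~$\xi$ maps type variables to subsets
of~$\Tb^\infty$.

\begin{defi}\label{def_semantics}
  The set $\val{\tau}{\xi,v}{} \subseteq \Tb^\infty$ is defined by
  induction on~$\tau$:\footnote{The clause for~$\forall$
  in~\cite{Czajka2020a} also asks that~$i$ not be free in the term.
  This always holds, since elements of~$\Tb^\infty$ contain no size
  variables.}
  \begin{align*}
    \val{A}{\xi,v}{} &= \xi(A), \\
    \val{\forall i . \tau}{\xi,v}{} &=
      \textstyle\bigcap_{\varkappa}
      \up\val{\tau}{\xi,v[\varkappa/i]}{}, \\
    \val{\alpha \to \beta}{\xi,v}{} &=
      \{ t \mid t\,r \in \up\val{\beta}{\xi,v}{}
      \text{ for all } r \in \val{\alpha}{\xi,v}{} \}, \\
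    \val{\rho^s}{\xi,v}{} &= \val{\rho}{\xi,v}{v(s)}.
  \end{align*}
  To explain the last clause, let $\rho = d(\alpha_1,\ldots,\alpha_l)$
  and let $A,B_1,\ldots,B_l$ be the type variables of~$d$. For
  $X \subseteq \Tb^\infty$ put, leaving~$v$ implicit on the left,
  \[
    \xi^{\rho,X} = \xi[X/A,\, \val{\alpha_1}{\xi,v}{}/B_1, \ldots,
    \val{\alpha_l}{\xi,v}{}/B_l].
  \]
  Let $\Phi_{\rho,\xi,v}(X)$ be the set of terms $c\,t_1 \ldots t_m$
  where~$c$ is a constructor of~$d$ with
  $\ArgTypes(c) = (\sigma_1,\ldots,\sigma_m)$, and
  $t_k \in \val{\sigma_k}{\xi^{\rho,X},v}{}$ for all~$k$. The
  \emph{approximations}~$\val{\rho}{\xi,v}{\varkappa}$ are the
  iterates of this operator:
  \[
    \val{\rho}{\xi,v}{\varkappa+1} =
    \Phi_{\rho,\xi,v}(\val{\rho}{\xi,v}{\varkappa}).
  \]
  For inductive~$\rho$ the iteration starts from~$\emptyset$ and takes
  unions at limit ordinals. For coinductive~$\rho$ it starts
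  from~$\Tb^\infty$ and takes intersections at limit ordinals.
\end{defi}

\begin{lem}\label{lem_monotone}
  Let~$\tau$ be admissible, and let $\xi(A) \subseteq \zeta(A)$ for
  every type variable~$A$ occurring in~$\tau$.
  \begin{enumerate}
  \item If $\tau = \rho^s$ and $X \subseteq Y$ then
    $\Phi_{\rho,\xi,v}(X) \subseteq \Phi_{\rho,\zeta,v}(Y)$.
  \item $\val{\tau}{\xi,v}{} \subseteq \val{\tau}{\zeta,v}{}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Induction on~$\tau$, for all $\xi,\zeta,v$. Let $\tau = \rho^s$. By
  the inductive hypothesis for the parameters of~$\rho$, the
  valuation~$\xi^{\rho,X}$ is included in~$\zeta^{\rho,Y}$ on the
  recursive and the parameter type variables. The inductive hypothesis
  for the argument types now gives~(1). From~(1) we get
  $\val{\rho}{\xi,v}{\varkappa} \subseteq
  \val{\rho}{\zeta,v}{\varkappa}$ by induction on~$\varkappa$, which
  proves~(2).

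  For a type variable, (2) is the assumption. For $\forall i . \beta$
  and $\alpha \to \beta$ it follows from the inductive hypothesis
  for~$\beta$ and the monotonicity of~$\up$. In the arrow
  case~$\alpha$ is closed, so the inductive hypothesis applies to it
  in both directions and gives
  $\val{\alpha}{\xi,v}{} = \val{\alpha}{\zeta,v}{}$.
\end{proof}

Hence the interpretation of a closed type is independent of~$\xi$, and
we then drop~$\xi$ from the notation. Also, for admissible~$\rho^s$
the operator~$\Phi_{\rho,\xi,v}$ is monotone. If~$\rho$ is inductive
then~$\val{\rho}{\xi,v}{\infty}$ is its least fixpoint and contains
every~$\val{\rho}{\xi,v}{\varkappa}$. If~$\rho$ is coinductive
then~$\val{\rho}{\xi,v}{\infty}$ is its greatest fixpoint, which by
the Knaster--Tarski theorem~\cite{Tarski1955} contains every~$Y$ with
$Y \subseteq \Phi_{\rho,\xi,v}(Y)$.

\begin{exa}
  Let~$\Nat$ be the inductive type of natural numbers. Let~$\Strm$
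  and~$\Tree$ be coinductive, each with one constructor, where
  $\ArgTypes(\cons) = (\Nat^\infty, A)$ and
  $\ArgTypes(\node) = (\Nat^\infty, \Nat^\infty \to A)$. For the
  terms~$t,u$ of Example~\ref{ex_unfolding} we have
  $N(t) \in \val{\Strm}{v}{\infty}$ and
  $N(u) \in \val{\Tree}{v}{\infty}$, because the singletons
  $\{N(t)\}$ and $\{N(u)\}$ are post-fixpoints of the respective
  operators. For the second one, note that
  $(\lambda x . u)\,r \infred N(u)$ for every~$r$. The interpretation
  of an arrow type already allows for reduction, and this is why~$N$
  need not enter abstractions.
\end{exa}

\section{Approximation theorem}\label{sec_approx}

In this section we show that admissible types preserve forcing, and we
derive the approximation theorem from this. The index~$n$ always
ranges over~$\Nbb$.

\begin{defi}\label{def_forces}
  A sequence~$(X_n)_n$ of sets of terms \emph{forces} a set of
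  terms~$Y$, written $(X_n)_n \cov Y$, if
  \[
    N(t) \in Y \quad\text{for every}\quad
    t \in \textstyle\bigcap_{n} \up X_n.
  \]
  For type variable valuations, $(\xi_n)_n \cov \xi$ means that
  $(\xi_n(A))_n \cov \xi(A)$ for every~$A$.
\end{defi}

The sets here are arbitrary. They need not form a chain, and they need
not be closed under reduction.

\begin{lem}\label{lem_main}
  Let~$\tau$ be admissible and let $(\xi_n)_n \cov \xi$.
  \begin{enumerate}
  \item If $\tau = \rho^s$ and $(X_n)_n \cov Y$ then
    $(\Phi_{\rho,\xi_n,v}(X_n))_n \cov \Phi_{\rho,\xi,v}(Y)$.
  \item $(\val{\tau}{\xi_n,v}{})_n \cov \val{\tau}{\xi,v}{}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Induction on~$\tau$, for all $(\xi_n)_n$, $\xi$ and~$v$.

  (1) The assumptions and the inductive hypothesis for the parameters
  of~$\rho$ give $(\xi_n^{\rho,X_n})_n \cov \xi^{\rho,Y}$. Let
  $t \in \bigcap_n \up\Phi_{\rho,\xi_n,v}(X_n)$. For each~$n$, apply
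  Corollary~\ref{cor_standard} to a reduction from~$t$ to an element
  of~$\Phi_{\rho,\xi_n,v}(X_n)$. This yields
  \[
    t \hds c\,t_1 \ldots t_m \quad\text{with}\quad
    t_k \in \up\val{\sigma_k}{\xi_n^{\rho,X_n},v}{}
    \quad\text{for } k = 1,\ldots,m,
  \]
  where~$c$ is a constructor of~$\rho$ and
  $\ArgTypes(c) = (\sigma_1,\ldots,\sigma_m)$. Since weak head
  reduction is deterministic, the term $c\,t_1 \ldots t_m$ is the same
  for all~$n$. So the inductive hypothesis for~$\sigma_k$ gives
  $N(t_k) \in \val{\sigma_k}{\xi^{\rho,Y},v}{}$. Therefore
  $N(t) = c\,N(t_1) \ldots N(t_m) \in \Phi_{\rho,\xi,v}(Y)$.

  (2) For a type variable this is the assumption. Four cases remain.
  \begin{itemize}
  \item $\tau = \forall i . \beta$. Let
    $t \in \bigcap_n \up\val{\tau}{\xi_n,v}{}$ and fix~$\varkappa$. By
    the transitivity of~$\infred$ we have
    $t \in \up\val{\beta}{\xi_n,v[\varkappa/i]}{}$ for all~$n$. By the
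    inductive hypothesis,
    $N(t) \in \val{\beta}{\xi,v[\varkappa/i]}{} \subseteq
    \up\val{\beta}{\xi,v[\varkappa/i]}{}$. As this holds for
    every~$\varkappa$, we get $N(t) \in \val{\tau}{\xi,v}{}$.

  \item $\tau = \alpha \to \beta$, where~$\alpha$ is closed. Let
    $t \infred u_n \in \val{\tau}{\xi_n,v}{}$ for all~$n$, and fix
    $r \in \val{\alpha}{v}{}$. Then
    $t\,r \infred u_n\,r \in \up\val{\beta}{\xi_n,v}{}$, so
    $t\,r \in \bigcap_n \up\val{\beta}{\xi_n,v}{}$ by transitivity. By
    Lemma~\ref{lem_unfolding}(2) and the inductive hypothesis,
    \[
      N(t)\,r \infred N(t\,r) \in \val{\beta}{\xi,v}{}.
    \]
    Hence $N(t) \in \val{\tau}{\xi,v}{}$.

  \item $\tau = \rho^s$ with~$\rho$ coinductive. Put
    $P_n^\varkappa = \val{\rho}{\xi_n,v}{\varkappa}$ and
    $Q^\varkappa = \val{\rho}{\xi,v}{\varkappa}$. We prove
    $(P_n^\varkappa)_n \cov Q^\varkappa$ by induction on~$\varkappa$;
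    the claim is the instance $\varkappa = v(s)$. The base case holds
    because $Q^0 = \Tb^\infty$, and the successor step is~(1).
    Let~$\varkappa$ be a limit ordinal and
    $t \in \bigcap_n \up P_n^\varkappa$. For every
    $\varkappa' < \varkappa$ we have
    $P_n^\varkappa \subseteq P_n^{\varkappa'}$ for all~$n$, and thus
    $N(t) \in Q^{\varkappa'}$. So $N(t) \in Q^\varkappa$.

  \item $\tau = \rho^s$ with~$\rho$ inductive. With the same notation,
    we prove by induction on~$\varkappa$ that
    \[
      (P_0^\varkappa, P_1^\infty, P_2^\infty, P_3^\infty, \ldots)
      \cov Q^\varkappa.
    \]
    This implies $(P_n^\varkappa)_n \cov Q^\varkappa$, because
    $P_n^\varkappa \subseteq P_n^\infty$. The base case holds because
    $\up P_0^0 = \emptyset$. The successor step is~(1), since
    $\Phi_{\rho,\xi_n,v}(P_n^\infty) = P_n^\infty$. Let~$\varkappa$ be
    a limit ordinal and
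    $t \in \up P_0^\varkappa \cap \bigcap_{n \ge 1} \up P_n^\infty$. A
    reduct of~$t$ in~$P_0^\varkappa$ belongs to~$P_0^{\varkappa'}$ for
    some $\varkappa' < \varkappa$. Hence
    $N(t) \in Q^{\varkappa'} \subseteq Q^\varkappa$.\qedhere
  \end{itemize}
\end{proof}

We can now prove the theorem. As in~\cite{Czajka2020a}, the
notation~$\val{\nu}{v}{\varkappa}$ presupposes that~$\nu$ is closed.
Apart from this, $\nu$ is any coinductive type, $v$ is any size
variable valuation, and~$t$ is any finite or infinite term.

\begin{thm}[Approximation Theorem]\label{thm_approx}
  Suppose that $t \infred t_n \in \val{\nu}{v}{n}$ for every
  $n \in \Nbb$. Then $t \infred N(t) \in \val{\nu}{v}{\infty}$.
\end{thm}

\begin{proof}
  Let~$\xi$ map every type variable to~$\Tb^\infty$ and let
  $\xi_n = \xi$ for all~$n$, so that trivially $(\xi_n)_n \cov \xi$.
  Put $\Phi = \Phi_{\nu,\xi,v}$, $X_n = \val{\nu}{v}{n}$ and
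  \[
    Y = \{ N(u) \mid u \in \textstyle\bigcap_n \up X_n \}.
  \]
  By construction $(X_n)_n \cov Y$. Since $\Phi(X_n) = X_{n+1}$,
  Lemma~\ref{lem_main}(1) for $\tau = \nu^\infty$ gives
  $(X_{n+1})_n \cov \Phi(Y)$. Every $u \in \bigcap_n \up X_n$ also
  belongs to $\bigcap_n \up X_{n+1}$, so $N(u) \in \Phi(Y)$. Thus
  $Y \subseteq \Phi(Y)$, and consequently
  $Y \subseteq \val{\nu}{v}{\infty}$. Finally, $N(t) \in Y$ by the
  hypothesis, and $t \infred N(t)$ by Lemma~\ref{lem_unfolding}(1).
\end{proof}

The same lemma shows that~$N(t)$ serves as a witness for all closed
types at once.

\begin{cor}\label{cor_uniform}
  Let~$\tau$ be closed. A term~$t$ has an infinitary reduct
  in~$\val{\tau}{v}{}$ if and only if $N(t) \in \val{\tau}{v}{}$.
\end{cor}

\begin{proof}
  For ``only if'', use Lemma~\ref{lem_main}(2) with the valuations
  from the previous proof. For ``if'', use
  Lemma~\ref{lem_unfolding}(1).
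\end{proof}

\section{Conclusions}

We proved the approximation theorem of~\cite{Czajka2020a} for the same
terms, types and semantics, and with an explicit witness
$t_\infty = N(t)$. The determinism of weak head reduction takes the
place of confluence modulo meaningless terms. Because~$N$ does not
refer to types, nothing has to be recorded about how a valuation arose
from nested definitions. Because the witnesses form a post-fixpoint,
the equality $\val{\nu}{v}{\omega} = \val{\nu}{v}{\infty}$ is not
needed.

Like the original proof, ours is classical: the definition of~$N$
distinguishes whether or not weak head reduction reaches a constructor
term. It also relies on having a deterministic strategy which finds a
head constructor whenever some reduction does. It therefore does not
apply as it stands to calculi with nondeterministic choice.

\end{document}
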